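\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\V}{\mathrm{V}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\GEN}[1]{\langle #1 \rangle}
\newcommand{\pa}[2]{\varepsilon_{#2}(#1)}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Squares of partial augmentations]{Squares of partial augmentations: \\ An elementary proof of a case of the Zassenhaus Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Zassenhaus Conjecture for a finite group $G$ asserts that the torsion units of $\Z G$ are conjugate in $\Q G$ to elements of $\pm G$. Margolis and del R\'{\i}o established it when $G$ has a two-generator abelian subgroup of prime index, building on $p$-adic results of Weiss, Cliff--Weiss and Hertweck.

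We give an elementary proof which needs none of these results. It consists in showing that the sum of the squares of the partial augmentations of a normalized torsion unit is too small for any of them to be negative.
\end{abstract}

\maketitle

\section{Torsion units and abelian subgroups of prime index}

Let $G$ be a finite group and let $\V(\Z G)$ be the group of units of augmentation $1$ in its integral group ring. The study of the torsion in $\V(\Z G)$ starts with the following result.

\begin{quote}
\textbf{Higman's Theorem:} \cite{Higman} If $G$ is abelian then every torsion element of $\V(\Z G)$ belongs to $G$.
\end{quote}

Zassenhaus proposed that this remains true for arbitrary $G$ up to \emph{rational conjugacy}, that is, up to conjugation by a unit of $\Q G$.

\begin{quote}
\textbf{Zassenhaus Conjecture (ZC):} \cite{Zassenhaus} Every torsion element of $\V(\Z G)$ is rationally conjugate to an element of $G$.
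\end{quote}

Among the groups satisfying (ZC) are the nilpotent ones \cite{Weiss1991}, the cyclic-by-abelian ones \cite{CMdR} and the extensions of a $p$-group by an abelian $p'$-group \cite{Hertweck}. However, (ZC) fails for some metabelian groups \cite{EM}.

For $u\in\Z G$ and a conjugacy class $C$ of $G$, the \emph{partial augmentation} $\pa{u}{C}$ is the sum of the coefficients of $u$ at the elements of $C$. Marciniak, Ritter, Sehgal and Weiss turned (ZC) into a question about the signs of these integers.

\begin{quote}
\textbf{The MRSW Criterion:} \cite[Theorem~2.5]{MRSW} A torsion element of $\V(\Z G)$ is rationally conjugate to an element of $G$ exactly when none of its powers has a negative partial augmentation.
\end{quote}

The same authors introduced the strategy of viewing $\Z G$ as a ring of $n\times n$ matrices over $\Z A$, where $A$ is an abelian normal subgroup of index $n$. Torsion matrices over $\Z A$ were then studied for $n\le 5$ \cite{LP92,MS} and for $n$ small compared with certain prime divisors of $|A|$ \cite{MRSW,LS}.

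Our subject is a theorem of Margolis and del R\'{\i}o \cite[Theorem~1.1]{PAP}, stated below. Their proof introduces the Partial Augmentation Power Property and adapts the HeLP Method to it. It draws on three results collected or proved in \cite{CWI}: Hertweck's theorem on $p$-adic conjugacy, which rests on Weiss' theorem on permutation lattices \cite{Weiss1988}; a character formula derived from the work of Cliff and Weiss \cite{CW}; and a lemma on the units which are non-trivial modulo $A$.

The only facts on units which we quote are Higman's Theorem and the MRSW Criterion. We keep the matrix strategy and the customary distinction between units which are trivial modulo $A$ and units which are not. In both cases we bound the sum of the squares of the coefficients of the trace. A negative partial augmentation makes this sum at least $3n$ in the first case and at least $2n$ in the second, while Parseval's identity shows that it is smaller. Inequalities for such sums are classical, see \cite{HLP,PP} and, for the general bound $n^2$ for matrices, \cite{LP92}. Taking Galois traces of eigenvalues is also a standard device, cf.\ \cite{LP89}. What we add is that a single well chosen prime brings the bound down from $n^2$ to $3n$ or $2n$.

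Section~\ref{SectionMatrices} contains two lemmas on torsion matrices. In Section~\ref{SectionGroups} we reduce the problem to the two bounds, and in Section~\ref{SectionBounds} we prove them. This yields the following theorem, in which the subgroup is not required to be normal.

\begin{theorem}[Margolis--del R\'{\i}o]\label{Main}
If a finite group $G$ has an abelian subgroup of prime index which can be generated by two elements, then $G$ satisfies (ZC).
\end{theorem}

\section{Torsion matrices over abelian group rings}\label{SectionMatrices}

In this section $A$ is a finite abelian group, $q$ is a prime and $\lambda$ runs through the linear complex characters of $A$. We extend each $\lambda$ linearly to $\Z A$ and entrywise to matrices. The trivial character, that is, the augmentation, is denoted by $\omega$. The characters separate the elements of $\Z A$, so a matrix $X$ over $\Z A$ is scalar if and only if all the $\lambda(X)$ are. We write $A_q$ for the Sylow $q$-subgroup of $A$, and $x_q$ and $x_{q'}$ for the $q$-part and the $q'$-part of a torsion element $x$ of any group. For $t=\sum_{a\in A}t_aa\in\Z A$ put $\norm{t}^2=\sum_{a\in A}t_a^2$.

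Let $\tau(x)$ be the mean of the conjugates over $\Q$ of an algebraic number $x$. The map $\tau$ is $\Q$-linear and fixes $\Q$. If $\xi$ is a root of unity of order $m$ then $\tau(\xi)=\mu(m)/\varphi(m)$, with $\mu$ and $\varphi$ the functions of M\"obius and Euler. Hence
\begin{equation}\label{Tau}
\tau(\xi)=\frac{-1}{q-1}\ \text{ if } m=q,\qquad \tau(\xi)=0\ \text{ if } q^2\mid m,\qquad \tau(\xi)\le\frac{1}{q-1}\ \text{ if } q\mid m.
\end{equation}

We begin with some standard facts. Eigenvalues are always counted with multiplicity.

\begin{lemma}\label{Eigenvalues}
Let $X\in\GL_n(\Z A)$ have finite order and let $\xi_{\lambda,1},\dots,\xi_{\lambda,n}$ be the eigenvalues of $\lambda(X)$.
\begin{enumerate}
\item\label{Parseval} $\displaystyle \norm{\tr X}^2=\frac{1}{|A|}\sum_\lambda \lvert\tr\lambda(X)\rvert^2=n+\frac{1}{|A|}\sum_\lambda\sum_{i\ne j}\tau(\xi_{\lambda,i}/\xi_{\lambda,j})$.
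\item\label{Trivial} If $X$ is not scalar then $\norm{\tr X}^2<n^2$.
\item\label{Congruence} The eigenvalues of $\lambda(X)$ and of $\lambda_{q'}(X)$ have the same $q'$-parts.
\item\label{Parts} If $\omega(X)$ has $q$-power order then the eigenvalues of $\lambda_q(X)$ are the $q$-parts of $\xi_{\lambda,1},\dots,\xi_{\lambda,n}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(\ref{Parseval}) The first equality is Parseval's identity. For the second, expand $|\sum_i\xi_{\lambda,i}|^2$ and apply $\tau$.

(\ref{Trivial}) We have $\lvert\tr\lambda(X)\rvert\le n$, with equality only if $\lambda(X)$ is scalar.

(\ref{Congruence}) Modulo a prime over $q$ in the ring of algebraic integers, $\lambda(X)$ and $\lambda_{q'}(X)$ are congruent, and hence so are their characteristic polynomials. Reduction modulo this prime sends the roots of unity of $q$-power order to $1$ and is injective on those of order coprime with $q$.

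(\ref{Parts}) Applying part (\ref{Congruence}) successively to the primes different from $q$, we see that the eigenvalues of $\lambda(X)$ and $\lambda_q(X)$ have the same $q$-parts. Applying it to $\lambda_q$ and $q$, we see that the eigenvalues of $\lambda_q(X)$ have trivial $q'$-parts, because those of $\omega(X)$ do.
\end{proof}

The next statement is a very special case of the results of \cite{Weiss1988}. It can be proved by counting eigenvalues.

\begin{lemma}\label{Positive}
Let $A$ be an abelian $q$-group and $n\le q$. If $X\in\GL_n(\Z A)$ satisfies $\omega(X)=I$ and $X^q=dI$ with $d\in A$, then the coefficients of $\tr X$ are non-negative.
\end{lemma}

\begin{proof}
We use induction on $|A|$, the case $A=1$ being clear. The hypotheses are preserved on multiplying $X$ by an element of $A$, so it is enough to consider the coefficient $t_1$ of $\tr X$ at $1$. It satisfies
\[|A|\,t_1=\sum_\lambda\tau(\tr\lambda(X)).\]

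Suppose that $d\ne1$. If $\lambda(d)\ne1$ then the eigenvalues of $\lambda(X)$ have order divisible by $q^2$, so $\lambda$ contributes $0$ to the sum. The other terms form the corresponding sum for the image of $X$ over $\Z[A/\GEN{d}]$, which is non-negative by induction.

Suppose now that $d=1$, and let $f$ be the total multiplicity of the eigenvalue $1$ in all the $\lambda(X)$. The other $n|A|-f$ eigenvalues have order $q$. Thus $|A|\,t_1=f-(n|A|-f)/(q-1)$, that is,
\begin{equation}\label{Fixed}
qf=|A|\,\bigl(n+(q-1)t_1\bigr).
\end{equation}
Assume that $t_1<0$. As $\omega(X)=I$ we have $f>0$, so \eqref{Fixed} forces $n=q$ and $f\le|A|/q$. Take $z\in A$ of order $q$. By induction and formula \eqref{Fixed} for $A/\GEN{z}$, the characters with $\lambda(z)=1$ already contribute at least $|A|/q$ to $f$. So the other characters contribute nothing.

The contribution of $\lambda$ is the rank of $\lambda(N)$, where $N=I+X+\dots+X^{q-1}$. Therefore $(1-z)N=0$, and so $N=(1+z+\dots+z^{q-1})Y$ for a matrix $Y$ over $\Z A$. From $\omega(N)=qI$ we get $\omega(Y)=I$. Hence every $\det\lambda(Y)$ is congruent to $1$ modulo a prime over $q$, and in particular it is non-zero. So each of the $|A|/q$ characters with $\lambda(z)=1$ contributes $n=q$ to $f$. This contradicts $f\le|A|/q$.
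\end{proof}

\section{Reduction to a bound on the trace}\label{SectionGroups}

In this section we describe the conjugacy classes of the groups in Theorem~\ref{Main} and relate partial augmentations to traces. By Higman's Theorem only non-abelian groups have to be considered.

\begin{lemma}\label{Structure}
Let $G$ be a finite non-abelian group with center $Z$ and with a two-generator abelian subgroup $B$ of prime index $p$. Then $G$ has an abelian normal subgroup $A\supseteq Z$, with $G/A$ cyclic of order $n$, such that:
\begin{enumerate}
\item\label{Cases} Either \textup{(a)} $n=p$ and every prime divisor of $[A:Z]$ is at least $n-1$, or \textup{(b)} $n<p=[A:Z]$.
\item\label{Centralizer} $C_A(g)=Z$ for every $g\in G\setminus A$.
\item\label{Classes} $|G'|=[A:Z]$, and the conjugacy class of each $g\in G\setminus A$ is $gG'$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $B$ is maximal and $G$ is not abelian, $Z\subseteq B$.

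If $B$ is normal take $A=B$. Then (\ref{Centralizer}) holds because $G=\GEN{A,g}$. If a prime $q\ne p$ divides $[A:Z]$ then $G/A$ acts non-trivially on $A_q$ and hence, by coprimality, on its Frattini quotient. So $p$ divides $|\GL_2(q)|=q(q-1)^2(q+1)$, which gives $q\ge p-1$. Thus (a) holds.

If $B$ is not normal then for $g\notin B$ we have $G=\GEN{B,B^g}$ and so $B\cap B^g=Z$. Thus $G/Z$ permutes the $p$ cosets of $B$, and each non-trivial element fixes at most one of them. The number of elements without fixed points is $|G/Z|-1-p(|B/Z|-1)=p-1$. These must be the non-trivial powers of an element of order $p$, which therefore generates a normal subgroup $A/Z$. The group $A$ is abelian since $A/Z$ is cyclic. A $p$-cycle commutes in the symmetric group of degree $p$ only with its powers, so $G/A$ embeds in $\mathrm{Aut}(A/Z)\cong(\Z/p\Z)^\times$. Hence $G/A$ is cyclic, and (b) and (\ref{Centralizer}) hold.

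In both cases, for $g\notin A$ the map $a\mapsto[g,a]$ is a homomorphism $A\to G'$ with kernel $Z$. It is onto if $gA$ generates $G/A$. So $|G'|=[A:Z]$ and the map is onto for every $g\notin A$. This proves (\ref{Classes}).
\end{proof}

We keep this notation for the rest of the paper. Let $\V(\Z G,A)$ be the kernel of the natural map $\V(\Z G)\to\V(\Z[G/A])$. Fix a transversal $g_1=1,g_2,\dots,g_n$ of $A$ in $G$ and, following \cite{MRSW}, define a ring homomorphism
\[\Phi:\Z G\to M_n(\Z A)\qquad\text{by}\qquad ug_j=\sum_i g_i\,\Phi(u)_{ij}.\]
Then $\lambda\circ\Phi$ is the representation induced from $\lambda$. In particular $\omega\circ\Phi$ is the regular representation of $G/A$.

If $g\in G\setminus A$ then $\tr\Phi(g)=0$. For a conjugacy class $C\subseteq A$ of $G$ and $a\in C$ put $\sigma(C)=\tr\Phi(a)=\sum_i a^{g_i}$. If $a$ is central then $\sigma(C)=na$. Otherwise $\sigma(C)$ is a sum of $n$ different elements, by Lemma~\ref{Structure}(\ref{Centralizer}). For every $u\in\Z G$ we have
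\begin{equation}\label{Trace}
\tr\Phi(u)=\sum_{C\subseteq A}\pa{u}{C}\,\sigma(C).
\end{equation}

\begin{lemma}\label{Criterion}
Let $u$ be a torsion element of $\V(\Z G)$ such that
\[\norm{\tr\Phi(u)}^2<\begin{cases}3n, & \text{if } u\in\V(\Z G,A);\\ 2n, & \text{otherwise.}\end{cases}\]
Then all the partial augmentations of $u$ are non-negative.
\end{lemma}

\begin{proof}
By Higman's Theorem the images of $u$ in $\Z[G/G']$ and $\Z[G/A]$ are group elements. The classes outside $A$ are cosets of $G'$, so the partial augmentations of $u$ at these classes are $0$ or $1$. Moreover, $\sum_{C\subseteq A}\pa{u}{C}$ is $1$ if $u\in\V(\Z G,A)$ and $0$ otherwise. Formula \eqref{Trace} gives $n\sum_{C\subseteq A}\pa{u}{C}^2\le\norm{\tr\Phi(u)}^2$. So in both cases
\[\sum_{C\subseteq A}\bigl(\pa{u}{C}^2-\pa{u}{C}\bigr)<2.\]
This suffices, because for an integer $x$ we have $x^2-x\ge0$, and $x^2-x\ge2$ if $x<0$.
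\end{proof}

\section{The two bounds}\label{SectionBounds}

In this section we apply Lemma~\ref{Criterion}. Throughout, $u$ is a torsion element of $\V(\Z G)$, $U=\Phi(u)$ and $\xi_{\lambda,1},\dots,\xi_{\lambda,n}$ are the eigenvalues of $\lambda(U)$. In view of \eqref{Tau} and Lemma~\ref{Eigenvalues}(\ref{Parseval}), we look for a prime, not smaller than $n$, which divides the order of most of the quotients $\xi_{\lambda,i}/\xi_{\lambda,j}$.

\begin{proposition}\label{Inside}
If $u\in\V(\Z G,A)$ then either $u\in A$ or $\norm{\tr U}^2<3n$. Consequently $u$ is rationally conjugate to an element of $A$.
\end{proposition}

\begin{proof}
If $U$ is scalar then $u=U_{11}\in\Z A$, so $u\in A$ by Higman's Theorem. Suppose that $U$ is not scalar. For $n\le3$ the bound follows from Lemma~\ref{Eigenvalues}(\ref{Trivial}), so let $n\ge4$. Then $n$ and $n-1$ are not both prime, and hence every prime divisor of $[A:Z]$ is at least $n$, by Lemma~\ref{Structure}(\ref{Cases}).

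Some $\lambda(U)$ has two different eigenvalues, and we choose a prime $q$ for which their $q$-parts differ. Let $W$ be the image of $U$ under the projection $A\to A_q$, so that $\lambda(W)=\lambda_q(U)$ for every $\lambda$. As $\omega(U)=I$, Lemma~\ref{Eigenvalues}(\ref{Parts}) shows that $W$ is non-scalar and of $q$-power order. Let $X=W^k$ be the last non-scalar term of the sequence $W,W^q,W^{q^2},\dots$. By Higman's Theorem $X^q=dI$ with $d\in A_q$.

Projecting formula \eqref{Trace} for $u^k$ to $\Z A_q$ we obtain $\tr X=\sum_{C\subseteq A_q}m_C\,\sigma(C)$, where the $m_C$ are integers with sum $1$. Since $\norm{\tr X}^2<n^2$, we have $m_C=0$ for the central classes $C$. In particular $A_q$ is not central, so $q\ge n$. Now Lemma~\ref{Positive} shows that all the $m_C$ are non-negative. Hence $\tr X=\sigma(C)$ for one non-central class $C$, and $\norm{\tr X}^2=n$.

The eigenvalues of $\lambda(X)$ are $\eta_{\lambda,i}=(\xi_{\lambda,i}^k)_q$. As $X^q$ is scalar, each quotient $\eta_{\lambda,i}/\eta_{\lambda,j}$ has order $1$ or $q$. Let $\alpha$ be the proportion of triples $(\lambda,i,j)$, among those with $i\ne j$, for which the order is $1$. Lemma~\ref{Eigenvalues}(\ref{Parseval}) for $X$ reads
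\[n=n+n(n-1)\left(\alpha-\frac{1-\alpha}{q-1}\right),\]
so $\alpha=1/q$. For all the remaining triples $q$ divides the order of $\xi_{\lambda,i}/\xi_{\lambda,j}$. Therefore the same formula for $U$ gives
\[\norm{\tr U}^2\le n+n(n-1)\left(\alpha+\frac{1-\alpha}{q-1}\right)=n+\frac{2n(n-1)}{q}<3n.\]

This proves the first statement, which applies to all the powers of $u$ as well. By Lemma~\ref{Criterion} and the MRSW Criterion, $u$ is rationally conjugate to an element of $G$. This element maps to $1$ in $G/A$ because $u$ does.
\end{proof}

\begin{proposition}\label{Outside}
If $u\notin\V(\Z G,A)$ then $\norm{\tr U}^2<2n$.
\end{proposition}

\begin{proof}
By Higman's Theorem $u$ has the same image in $\Z[G/G']$ as some element of $G\setminus A$. If $\lambda$ is trivial on $G'$ then $\lambda\circ\Phi$ factors through $\Z[G/G']$. Thus
\begin{equation}\label{Vanishing}
\tr\lambda(\Phi(u))=0\quad\text{whenever }\lambda(G')=1.
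\end{equation}

We claim that for each $\lambda$ either $\tr\lambda(U)=0$ or the $p$-parts of $\xi_{\lambda,1},\dots,\xi_{\lambda,n}$ are pairwise different. As $p\ge n$, this implies that
\[\tau\bigl(\lvert\tr\lambda(U)\rvert^2\bigr)\le n+\frac{n(n-1)}{p-1}\le2n.\]
The left side vanishes for $\lambda=\omega$, by \eqref{Vanishing}, and its average over $\lambda$ is $\norm{\tr U}^2$. So the proposition follows from the claim, which we check in the two cases of Lemma~\ref{Structure}(\ref{Cases}).

(a) Here $\omega(U)$ is the permutation matrix of a $p$-cycle, so its $p$ powers are linearly independent over every field. As $\lambda_p(U)\equiv\omega(U)$ modulo a prime over $p$, the matrices $I,\lambda_p(U),\dots,\lambda_p(U)^{p-1}$ are linearly independent too. Being diagonalizable, $\lambda_p(U)$ therefore has $p$ different eigenvalues. By Lemma~\ref{Eigenvalues}(\ref{Parts}) these are the $p$-parts of the $\xi_{\lambda,i}$.

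(b) Here $|G'|=p$, so by \eqref{Vanishing} we may assume that $\lambda$ is faithful on $G'$. As $p\nmid n$ we have $u_p\in\V(\Z G,A)$, and hence $u_{p'}\notin\V(\Z G,A)$. By Proposition~\ref{Inside}, $u_p$ is rationally conjugate to some $b\in A$, so the $p$-parts of the $\xi_{\lambda,i}$ are the $\lambda(b^{g_i})$. If $b\notin Z$ these are pairwise different, because the $b^{g_i}$ are different elements of $bG'$. If $b\in Z$ then $u_p=b$. In this case Lemma~\ref{Eigenvalues}(\ref{Congruence}) and formula \eqref{Vanishing}, both applied to $u_{p'}$, give
\[\tr\lambda(U)=\lambda(b)\tr\lambda(\Phi(u_{p'}))=\lambda(b)\tr\lambda_{p'}(\Phi(u_{p'}))=0.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
If $G$ is abelian this is Higman's Theorem. Otherwise, by Propositions~\ref{Inside} and \ref{Outside} and Lemma~\ref{Criterion}, no torsion element of $\V(\Z G)$ has a negative partial augmentation. So (ZC) follows from the MRSW Criterion.
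\end{proof}

\begin{remark}
The number of generators of the abelian subgroup was used only to obtain the inequality $q\ge p-1$ in the proof of Lemma~\ref{Structure}. So the argument proves (ZC) for every finite group $G$ with an abelian subgroup of prime index $p$ such that all the prime divisors of $|G'|$ are at least $p-1$. This includes the groups with an abelian subgroup of index $2$, treated in \cite{LP92}, and the groups $A\rtimes C_p$ with $A$ abelian and $p$ smaller than every prime divisor of $|A|$, treated in \cite{MRSW}.

Case (b) arises only when the given subgroup is not normal. It is also covered by \cite{Hertweck} and by \cite{CMdR}, and we have included it so that the whole proof is independent of Weiss' theorem.
\end{remark}

\end{document}
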